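# Complete classification of the exact solutions for exponential power-law potentials and the connected f(R) gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

We find all exact solutions with a non-constant scalar field in a flat Friedmann universe with the potential $V=A+Be^{-\mu\phi}+Ce^{-2\mu\phi}$, $ABC\neq0$. This family contains exponential power-law inflation, the Starobinsky potential and the simplest $\alpha$-attractors. No ansatz is made: a solution may involve quadratures, algebraic and elliptic functions and solutions of linear differential equations, in any time parameter. We prove that the exact solutions are the exponential power-law family and two isolated solutions. It follows that $f(R)=R+R^2/6m^2-2\Lambda$ gravity has an exact solution with non-constant curvature only for $\Lambda=-m^2/3$ and $\Lambda=-m^2/12$. For potentials of any degree $n$ in $e^{-\mu\phi}$ with $\mu<\sqrt{3/2}/n$, we also determine which ones admit an exact solution.

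## 1. Introduction

Inflationary models are usually specified by the potential of a scalar field and studied in the slow-roll approximation. Exact solutions are mostly obtained in the opposite order: one chooses the Hubble parameter $H(\phi)$ and computes the potential from it [1]. This approach produces solvable potentials, but it does not decide whether a given potential is solvable.

Fomin and Chervon [2] applied it to exponential power-law (EPL) inflation, $H=\mu_3-\mu_1e^{-\mu_2\phi}$. They recovered the Starobinsky potential [3] in the slow-roll approximation. Their exact solution corresponds instead to $R+R^2$ gravity with a particular negative cosmological constant. This solution was also obtained by Valtancoli [4] and by Vernov, Ivanov and Pozdeeva [5]. The recent constructions [6, 7] give further exact models, again from an ansatz, and the Starobinsky-like model of [6] is the EPL model with its negative minimum.

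Potentials whose general solution can be found were studied in [8, 9], and the Starobinsky equations were solved by Painlevé series in [10]. For zero cosmological constant they reduce to a Liénard equation, for which invariant algebraic curves and Liouvillian first integrals are excluded by known results [11, 12]. These works do not settle which members of the EPL family of potentials have particular exact solutions, or whether the negative vacuum energy can be avoided by a better ansatz or by special functions.

In this paper we answer both questions for all values of the parameters. We use Puiseux series, following the method developed by Demina [12, 13], and the link between solvability and transverse structures of a differential equation due to Singer [14] and Casale [15].

Sec. 2 gives the equations and states the results. In Sec. 3 we find all algebraic solutions, and in Sec. 4 we exclude the non-algebraic ones. Sec. 5 treats Starobinsky gravity and the observational parameters. Sec. 6 summarizes the results.

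## 2. The exact solutions in cosmology and the reduced dynamic equation

We set $8\pi G=1$ and consider only solutions with non-constant $\phi$. In a spatially flat universe the dynamic equations take the Ivanov–Salopek–Bond form

$$
V=3H^2-2H_\phi'^2,\qquad \dot\phi=-2H'_\phi . \tag{1}
$$

Let

$$
V=A\,W(x),\qquad x=e^{-\mu\phi},\qquad \theta=x\frac{d}{dx},
$$

where $\mu>0$, $A\ne0$, and $W$ is a polynomial of degree $n\geq1$ with $W(0)=1$. The coefficients and the solutions may be complex.

**Definition.** A solution is *exact* if, for some parameter $\tau$, the functions $\phi(\tau)$ and $H(\tau)$ lie in a field $K$ of meromorphic functions on a disc of the following kind. There is a tower $\mathbb C=K_0\subset K_1\subset\dots\subset K_J=K$ in which each step adjoins one of:

- an algebraic function over the preceding field;
- a fundamental system of solutions, with their derivatives, of a linear differential equation over that field;
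- the Weierstrass functions $\wp(y),\wp'(y)$ of an element $y$ of that field.

The second operation includes integrals, exponentials, and Bessel, hypergeometric and Heun functions. The parameter $\tau$ may be the field, the cosmic time, the scale factor or any other variable.

**Theorem 1.** *The potential $V=A+Bx+Cx^2$ with $ABC\neq0$ has an exact solution only in the following three cases. In each case $H^2(\phi)$ is unique.*

| Case | $\mu$ | $AC/B^2$ | $3H^2$ |
|---|---|---|---|
| I | any $\mu\ne\sqrt{3/2}$ | $(3-2\mu^2)/12$ | $A\,(1+Bx/2A)^2$ |
| II | $\sqrt{2/3}$ | $2/9$ | $A\,(1+Bx/3A)^3$ |
| III | $\sqrt6$ | $-2$ | $(A+2Bx)^3/(12ABx)$ |

Case I is EPL inflation. Case II is the Einstein-frame image of the Ruzmaikina–Ruzmaikin expansion law [16], which becomes exact for one value of the cosmological constant. We have not met case III in the literature. All three are checked by substitution in (1), so the content of the theorem is that the list is complete.

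**Theorem 2.** *Let $n$ be arbitrary and $\mu<\sqrt{3/2}/n$. An exact solution exists if and only if*

$$
W=Y-\frac{\mu^2(\theta Y)^2}{6Y}
$$

*for a polynomial $Y(x)$ with $Y(0)=1$. In that case $3H^2=AY$ is such a solution.*

To reduce the equations, we measure $H$ in units of $\sqrt{A/3}$ and put

$$
\nu=\frac{\sqrt6}{\mu},\qquad k=\frac2\nu,\qquad P=H+k\theta H,\qquad Q=H-k\theta H .
$$

Then $PQ=W$ and $k\theta(P+Q)=P-Q$. The function $U=P^2$ therefore satisfies

$$
\theta U-\nu U=W\frac{\theta U}{U}-\nu W-2\theta W, \tag{2}
$$

or equivalently

$$
(\theta U-\nu U)(W-U)=2U\,\theta W. \tag{3}
$$

The function $Q^2=W^2/U$ satisfies the same equations with $\nu\to-\nu$. The Hubble parameter is recovered from $H^2=(U+W)^2/4U$.

For the ratio $w=U/W$ we obtain

$$
\theta w=F(x,w)\equiv\nu w-\varepsilon\,\frac{w(w+1)}{w-1},\qquad \varepsilon=\frac{\theta W}{W}. \tag{4}
$$

For an exact solution we may assume $x,w\in K$, after adjoining an exponential. Either $w$ is algebraic over $\mathbb C(x)$, or $x$ and $w$ are algebraically independent. We treat these possibilities in turn.

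## 3. The algebraic solutions for exponential power-law potentials

### 3.1. The local behaviour and the trace identity

Let $U\neq0$ be an algebraic solution of (2), with distinct conjugates $U_1,\dots,U_d$ over $\mathbb C(x)$. Every $U_i$ is a solution. Comparing the leading terms of Puiseux series in (2) gives three facts.

**(a)** At a finite point $x\neq0$, $U$ has no pole, since $\theta U$ would be more singular than all other terms. It can vanish only where $W$ does, since otherwise the pole of $W\theta U/U$ would be unbalanced. Both statements also hold for $W^2/U$.

**(b)** At $x=0$, put $U\sim cx^p$. The case $p<0$ is impossible, $p>0$ forces $p=\nu$, and $p=0$ forces $c=1$. In the last case we write (4) as

$$
w=1+\frac{\varepsilon\, w(w+1)}{\nu w-\theta w}.
$$

Since $\varepsilon=O(x)$, the right side raises the order of the difference of any two series with limit $1$. So there is exactly one such solution, and it is a formal power series. We call it the *slow-roll branch* $U_{\rm sr}$.

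**(c)** At $x=\infty$, put $U\sim cx^p$. The case $p<n$ is impossible, and $p>n$ forces $p=\nu$. For $p=n$ we need $\nu\neq n$, and

$$
w\to w_*=\frac{\nu+n}{\nu-n}.
$$

In particular, there are no algebraic solutions for $\nu=n$.

Let $n_0\in\{0,1\}$ be the number of slow-roll branches among the $U_i$. By (a) and (b), $T=\sum U_i$ is a polynomial with $T(0)=n_0$, and

$$
\prod U_i=\mathrm{const}\cdot x^{\nu(d-n_0)}M(x).
$$

Here $M$ is a polynomial with $M(0)=1$ whose zeros are zeros of $W$. Summing (2) over the conjugates gives the trace identity

$$
(\theta-\nu)T=W\frac{\theta M}{M}-\nu n_0W-2d\,\theta W. \tag{5}
$$

Its right side is a polynomial of degree at most $n$.

Suppose now that $\nu>n$, and let $n_\infty$ branches have $w\to w_*$ at infinity. By (c),

$$
\deg M=\nu n_0-(\nu-n)n_\infty . \tag{6}
$$

If $n_0=0$, then $M=1$ and $T=O(x^\nu)$ at the origin. Then (5) gives $\theta W=O(x^\nu)$, which is impossible. Hence

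$$
n_0=1,\qquad T=U_{\rm sr}+O(x^\nu)\qquad(\nu>n). \tag{7}
$$

### 3.2. The potentials of arbitrary degree

The hypothesis of Theorem 2 is $\nu>2n$. By (5), $T$ contains no power above $x^n$, except possibly $x^\nu$. So (7) gives $U_{\rm sr}=T_n+O(x^\nu)$ with a polynomial $T_n$ of degree at most $n$.

Substituting $T_n$ in (3) leaves a polynomial of degree at most $2n$ that is $O(x^\nu)$, and therefore zero. By the uniqueness in (b), $U=U_{\rm sr}=T_n$. By (a), $W^2/U$ is a polynomial too. Thus

$$
Y=H^2=\tfrac14\left(U+2W+W^2/U\right)
$$

is a polynomial with $Y(0)=1$, and (1) gives the relation in Theorem 2.

### 3.3. The three-term potentials with $\nu>2$

For the rest of this section,

$$
W=1-\sigma x+\kappa x^2=(1-\alpha_1x)(1-\alpha_2x),\qquad \sigma\kappa\ne0,\qquad \frac{\kappa}{\sigma^2}=\frac{AC}{B^2}.
$$

Write $M=(1-\alpha_1x)^{l_1}(1-\alpha_2x)^{l_2}$ and $l=l_1+l_2$, choosing any splitting if $\alpha_1=\alpha_2$. Then (5) reads

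$$
(\theta-\nu)T=-\nu n_0+\big[(\nu n_0+2d)\sigma-l_1\alpha_1-l_2\alpha_2\big]x+(l-\nu n_0-4d)\kappa x^2. \tag{8}
$$

We will use one observation repeatedly. If $d=n_0=1$ and $\deg U=2$, then $U=M$. Since $U=W$ does not solve (3), we have $U=(1-\alpha_1x)^2$ up to relabelling. Then $H=1-\sigma x/2$, which is case I.

For the slow-roll branch, $H=1+h_1x+h_2x^2+h_3x^3+\dots$, and (1) gives

$$
h_1=-\frac\sigma2,\qquad 2h_2=\kappa-\frac{(1-k^2)\sigma^2}{4},\qquad h_3=-(1-2k^2)h_1h_2 .
$$

Consequently

$$
U_{\rm sr}=1-(1+k)\sigma x+\Big[(1+2k)\kappa+\tfrac12k^2(1+k)\sigma^2\Big]x^2+4k^2(2+3k)h_1h_2\,x^3+\dots \tag{9}
$$

**The case $\nu>3$.** By (7) and (8), the cubic term in (9) vanishes. So $h_2=0$, and $H=1+h_1x$ solves (1) exactly. This is case I.

**The case $2<\nu\le3$.** The difference $\Delta$ of two branches with $w\to w_*$ would satisfy $\theta\Delta=(\nu^2/4-1+o(1))\Delta$. It could not tend to zero at infinity, so $n_\infty\le1$. By (6), either $l=2$ or $l=\nu=3$.

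Inserting (7) and (9) in (8), the coefficients of $x$ and $x^2$ give

$$
l_1\alpha_1+l_2\alpha_2=\lambda\sigma,\qquad (4d-l-2+4k)\,\kappa=k(1-k^2)\sigma^2, \tag{10}
$$

where $\lambda=2d-1+k>1$. The second equation shows that $\kappa/\sigma^2>0$. Using $\alpha_1+\alpha_2=\sigma$ in the first, and taking $l_1\ge l_2$, we find the following possibilities.

| $(l_1,l_2)$ | Consequence |
|---|---|
| $(1,1)$ | $\lambda=1$, which is impossible |
| $(2,0)$ | $\kappa/\sigma^2=\lambda(2-\lambda)/4$ |
| $(3,0)$ | $\kappa/\sigma^2=\lambda(3-\lambda)/9$ |
| $(2,1)$ | $\kappa/\sigma^2=(\lambda-1)(2-\lambda)$ |

Positivity requires $\lambda<3$, so $d=1$. The row $(2,0)$ is then case I.

In the last two rows $k=2/3$ and $\lambda=5/3$, and (10) requires $\kappa/\sigma^2=2/9$. The row $(3,0)$ gives $20/81$ and is excluded. The row $(2,1)$ gives $2/9$, with

$$
U=(1-2\sigma x/3)^2(1-\sigma x/3).
$$

This is case II.

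### 3.4. The three-term potentials with $\nu\le2$

For $\nu=2$ there are no algebraic solutions, by (c). For $\nu<2$ every branch has $w\to w_*$ at infinity, so

$$
\deg T=2,\qquad \deg\prod U_i=2d .
$$

If $\nu$ is irrational, (b) gives $d=n_0=1$, which is case I. So let $\nu/2=p/q$ in lowest terms.

With $z=1/x$ and $y=w-w_*$, equation (4) becomes

$$
z\,y_z=\rho y+O(z,y^2),\qquad \rho=1-\frac{\nu^2}{4}=\frac{q^2-p^2}{q^2}\in(0,1).
$$

It has the formal solutions

$$
y=\sum_{i+j\geq1} c_{ij}\,z^i(cz^\rho)^j,\qquad c_{01}=1,
$$

with arbitrary $c$. The other $c_{ij}$ are determined recursively, because $i+j\rho=\rho$ only for $(i,j)=(0,1)$. These are all the Puiseux solutions tending to zero, since the difference of two of them has leading exponent $\rho$.

Let $U_\infty$ be the Laurent series solution with $c=0$. Only integer exponents survive in the sum over conjugates, and $i+j\rho$ is an integer only when $q^2$ divides $j$. Therefore

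$$
T=d\,U_\infty+O\big(x^{2-(q^2-p^2)}\big),\qquad x\to\infty. \tag{11}
$$

**The case $\nu\ne1$.** Here $q\ge3$, so $q^2-p^2\ge5$. Substituting $T/d$ in (3) leaves a polynomial that is $O(x^{-1})$, so $T/d$ is a polynomial solution. Since $\nu$ is not an integer, (b) gives $T(0)/d=1$. Hence $d=n_0=1$, which is case I.

**The case $\nu=1$.** Here $q^2-p^2=3$, and (3) gives

$$
U_\infty=-3\kappa x^2-3\sigma x-\frac35\Big(1+\frac{2\sigma^2}{\kappa}\Big)+O(x^{-1}).
$$

The constant term of (11), the coefficient of $x$ in (8), and the degree of $\prod U_i$ yield

$$
\frac{n_0}{d}=-\frac35\Big(1+\frac{2\sigma^2}{\kappa}\Big),\qquad l_1\alpha_1+l_2\alpha_2=(2d+n_0)\sigma,\qquad l=d+n_0. \tag{12}
$$

Suppose first that $n_0=1$. Then

$$
(l_1-l_2)(\alpha_1-\alpha_2)=(3d+1)\sigma,\qquad (\alpha_1-\alpha_2)^2=\frac{27d+5}{3d+5}\,\sigma^2 .
$$

Since $|l_1-l_2|\le d+1$, we obtain

$$
(3d+5)(3d+1)^2\le(d+1)^2(27d+5).
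$$

This reduces to $d^2\le d$. So $d=1$, which is case I.

Suppose now that $n_0=0$. Then (12) gives $\kappa=-2\sigma^2$. With $\alpha_1=2\sigma$ and $\alpha_2=-\sigma$, it also gives $l_1=d$ and $l_2=0$. For this potential

$$
U_\infty=-3\sigma x(1-2\sigma x)
$$

solves (3) exactly, and this is case III.

If $U\ne U_\infty$, then $\prod(U_i-U_\infty)$ is a non-zero polynomial. Its degree is at most $(2-\rho)d=5d/4$, and it has a zero of order at least $d$ at $x=0$. At $x=1/\alpha_1$ the orders of the $U_i$ add up to $d$. Each lies between $0$ and $2$, by (a) applied to $U$ and $W^2/U$. Therefore

$$
\operatorname{ord}(U_i-U_\infty)\ge\min(\operatorname{ord}U_i,1)\ge\tfrac12\operatorname{ord}U_i ,
$$

and the polynomial has a further zero of order at least $d/2$. This is impossible, since $3d/2>5d/4$.

Thus cases I–III are the only algebraic solutions for the three-term potentials.

## 4. The absence of non-algebraic exact solutions

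### 4.1. The reduction to a linear equation

The following lemma is a version, for parametrized solutions, of Casale's extension [15] of Singer's theorem [14]. Its central step is the argument behind Lie's bound on algebras of vector fields on a line. We give a direct proof.

**Lemma.** *If (4) has a solution with $x,w\in K$ algebraically independent over $\mathbb C$, then there is a rational function $s(x,w)$ such that*

$$
xs_x+Fs_w+2F_ws+F_{www}=0. \tag{13}
$$

*Proof.* Let $D=d/d\tau$ and $\delta=(x/Dx)D$, so that $\delta x=x$ and $\delta w=F$. The constants of $\delta$ in $K$ are the complex numbers.

*Step 1: a transverse derivation.* At each step of the tower, the derivations of $K_j$ over $K_{j-1}$ are spanned by derivations that commute with $D$. For a linear equation these form the Lie algebra of its Galois group, whose dimension is the transcendence degree [17, Ch. 1]. For an elliptic step one takes $\wp'\,\partial/\partial\wp$. An algebraic step has no such derivations.

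For a derivation $Z$ of $K$ over $\mathbb C$, put $\omega(Z)=Zw-F\,Zx/x$. Let $\mathcal T_j$ be the $K$-span of $D$ and of the derivations vanishing on $K_j$. It is closed under brackets. The form $\omega$ vanishes on $\mathcal T_J$ but not on $\mathcal T_0$. Take the least $j$ for which it vanishes on $\mathcal T_j$.

Then one of the commuting derivations of $K_j$ over $K_{j-1}$, extended to a derivation $\partial_0$ of $K$, has $\omega(\partial_0)\ne0$. It preserves $K_j$ and commutes with $D$ there, so $[\partial_0,\mathcal T_j]\subset\mathcal T_j$. Put

$$
\partial=\partial_0-\frac{\partial_0x}{x}\,\delta,\qquad \mathcal T'=\{Z\in\mathcal T_j:\ Zx=0\}.
$$

Then $\partial x=0$ and $\partial w\ne0$. Both $\delta$ and $\partial$ normalize $\mathcal T'$, and $[\delta,\partial]\in\mathcal T'$. The common kernel of $\mathcal T'$ is therefore a field that contains $x$ and $w$, is stable under $\delta$ and $\partial$, and on which these two derivations commute.

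*Step 2: the variational equations.* Put $L=\mathbb C(x,w)$ and $u_j=\partial^jw$. Differentiating $\delta w=F$ gives

$$
\delta u_1=F_wu_1,\qquad \delta u_j=F_wu_j+b_j,\qquad b_j\in L[u_1,\dots,u_{j-1}].
$$

In particular, $b_2=F_{ww}u_1^2$ and $b_3=3F_{ww}u_1u_2+F_{www}u_1^3$. It follows that

$$
S=\frac32\frac{u_2^2}{u_1^4}-\frac{u_3}{u_1^3}
$$

satisfies

$$
\delta S+2F_wS+F_{www}=0. \tag{14}
$$

It suffices to find a solution of (14) in $L$.

Since $K$ has finite transcendence degree, there is a first $N\ge1$ for which $u_N$ is algebraic over $E=L(u_1,\dots,u_{N-1})$. If $N=1$, then $S$ is algebraic over $L$, and its normalized trace is the required solution.

Let $N\ge2$. The normalized trace of $u_N$ over $E$ obeys the same linear equation as $u_N$. So the two differ by a constant multiple of $u_1$. Hence $u_N\in E$, the field $E$ is stable under $\partial$, and $S\in E$.

*Step 3: the bound $N\le3$.* For $i\ge0$ define derivations $X_i$ of $E$ over $L$ by

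$$
X_iu_j=\frac{j!}{(j-i-1)!}\,u_{j-i}\quad(i<j<N),\qquad X_iu_j=0\quad(j\le i).
$$

They represent the reparametrizations $c^{i+1}\partial_c$ of the formal family of solutions $\sum u_jc^j/j!$. Therefore they commute with $\delta$ and satisfy

$$
[X_i,X_j]=(i-j)X_{i+j},\qquad X_i=0\quad(i\ge N-1).
$$

For $N\ge3$ and $i\ge1$, the derivation $[X_i,\partial]-(i+1)X_{i-1}$ annihilates $L,u_1,\dots,u_{N-2}$ and commutes with $\delta$. It must send $u_{N-1}$ to a constant multiple of $u_1$, so it is a constant multiple of $X_{N-2}$. Bracketing the identity $[X_1,X_{N-2}]=0$ with $\partial$ now gives

$$
0=2[X_0,X_{N-2}]+(N-1)[X_1,X_{N-3}]=-N(N-3)X_{N-2}.
$$

Thus $N\le3$.

*Step 4: the descent to $L$.* Each $X_iS$ solves the homogeneous part of (14), so $X_iS=c_iu_1^{-2}$ with constant $c_i$. The relation $[X_0,X_1]=-X_1$ gives $c_1=0$. Then $s=S+c_0/2u_1^2$ solves (14) and is annihilated by $X_0$ and $X_1$. For $N\le3$ these span the derivations of $E$ over $L$, so $s\in L$. ∎

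### 4.2. The poles of a rational solution

Suppose that $s$ is a rational solution of (13), and regard it as a function of $w$. At a finite pole $w=w_1(x)\ne1$, the most singular terms give $\theta w_1=F(x,w_1)$. So these poles are algebraic solutions of (4), with $w=0$ included.

Near $u=w-1=0$ we have

$$
F=-\frac{2\varepsilon}{u}+(\nu-3\varepsilon)+(\nu-\varepsilon)u .
$$

A pole of $s$ of order greater than two cannot be balanced there. The terms $u^{-4},u^{-3},u^{-2}$ of (13) give

$$
s=-\frac{3}{2u^2}-\frac gu+R_0(x,w),\qquad R_0(x,1)=-\frac{g^2}{2},\qquad g=\frac{\nu}{2\varepsilon}-\frac32, \tag{15}
$$

where $R_0$ is regular at $w=1$.

We also need the leading terms at $w=\infty$ and $w=0$. Equation (13) gives

$$
s\sim \mathrm{const}\,(Wx^{-\nu})^e\,w^{e-2}\quad(w\to\infty),\qquad s\sim \mathrm{const}\,(Wx^{\nu})^{e'}w^{-e'-2}\quad(w\to0), \tag{16}
$$

whenever the leading exponents satisfy $e\ge1$ and $e'\ge0$, respectively.

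### 4.3. The potentials of cases I and II

Here the finite poles of $R_0$ lie at $w=0$ and at one rational function $w_1$, namely

$$
w_1=\frac{1-\alpha_1x}{1-\alpha_2x}\quad\text{(I)},\qquad w_1=1-\frac{2\sigma x}{3}\quad\text{(II)}.
$$

At the critical point $x_c=\sigma/2\kappa$ of the potential we have $x_c\neq0$, $W\ne0$ and $w_1\ne0,1,\infty$.

Decompose $R_0$ into its polynomial part in $w$ and its polar parts at $0$ and $w_1$. Taking the corresponding part of (13), we see that the coefficients of each part satisfy a closed linear differential system in $x$. These systems involve only the expansion coefficients of $F$ at $w=\infty$, $0$ and $w_1$, which are regular at $x_c$.

Hence $R_0(x,1)$ is regular at $x_c$. But $g$ has a pole there, which contradicts (15).

### 4.4. The potentials with a non-algebraic slow-roll branch

By Sec. 3, this covers all remaining three-term potentials, including case III. For the moment we allow any degree $n$.

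By (b), all finite poles of $R_0$ tend to $w=0$ as $x\to0$. The Laurent expansion of $R_0$ in $x$ therefore has Laurent polynomials in $w$ as coefficients, and it can be evaluated at $w=1$ term by term.

Let $j\le n$ be the order of the zero of $\theta W$ at $x=0$. By (15), $R_0$ has a pole in $x$ of order $p\ge2j$, while $g$ has a pole of order $j$. So $s=x^{-p}s_0(w)+\dots$, and the leading part of (13) is

$$
\nu ws_0'+(2\nu-p)s_0=0 .
$$

Thus $s_0\propto w^{N-2}$, where $N=p/\nu$ is a positive integer. Since $s_0(1)\ne0$, (15) gives

$$
N\nu=p=2j. \tag{17}
$$

For $\nu>2n$ this is impossible. So, under the hypothesis of Theorem 2, any exact solution implies the existence of an algebraic one. Together with Sec. 3.2 this proves Theorem 2, since the converse is a substitution in (1).

For the three-term potentials $j=1$, so $\nu=2/N$. The poles in $w$ stay bounded as $x\to0$, so the exponent $e$ in (16) is at least $N$. The coefficient in (16) has a pole of order $e\nu$ at $x=0$, which cannot exceed $p$. Hence $e=N$.

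Now let $x\to\infty$. By (c), the poles in $w$ again stay bounded. If $s=x^qs_\infty(w)+\dots$ with $q>0$, then (13) gives

$$
\frac{G'}{G}=-\frac{q}{F_\infty},\qquad G=F_\infty^2s_\infty,\qquad F_\infty=\frac{w\,[(\nu-2)w-\nu-2]}{w-1}. \tag{18}
$$

**The case $N\ge2$.** By (16), $q\ge N(2-\nu)>0$ and $\deg s_\infty\le N-2$. By (18), the rational function $G$ has degree $q/(2-\nu)$, which is then at most $N$. Thus $q=N(2-\nu)$. The order of the pole of $G$ at $w=0$ is

$$
\frac{q}{2+\nu}=\frac{N(N-1)}{N+1}=N-2+\frac{2}{N+1}.
$$

This is not an integer, a contradiction.

**The case $N=1$.** Here $\nu=2$, and the only finite poles of $s$ are $w=0$ and $w=1$. For $q>0$, (18) gives $G\propto w^{-q/4}e^{qw/4}$, which is not rational. So $s$ is bounded as $x\to\infty$.

Then (16) allows at most a double pole at $w=0$, with a constant coefficient $c_2$. Using also $e=1$, we obtain

$$
R_0=\frac{c_2}{w^2}+\frac{g+c\,W/x^2}{w}
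$$

with constant $c$. Condition (15) becomes

$$
\left(\frac{2-\sigma x}{2x(2\kappa x-\sigma)}\right)^2=1-2c_2-2c\Big(\frac1{x^2}-\frac\sigma x+\kappa\Big).
$$

If $\sigma^2\ne4\kappa$, the left side has a pole at $x_c$ and the right side does not. If $\sigma^2=4\kappa$, the left side equals $1/\sigma^2x^2$. The coefficient of $x^{-2}$ then requires $c\ne0$, while that of $x^{-1}$ requires $c=0$.

Thus (13) has no rational solution for any three-term potential. By the Lemma every exact solution is algebraic, and Sec. 3 completes the proof of Theorem 1.

## 5. The correspondence to Starobinsky gravity and to the observational constraints

Consider the action $\frac12\int d^4x\sqrt{-g}\,f(R)$ with

$$
f(R)=R+\frac{R^2}{6m^2}-2\Lambda .
$$

In the Einstein frame $\mu=\sqrt{2/3}$, $x=1/f'(R)$ and

$$
V=\frac34m^2(1-x)^2+\Lambda x^2,\qquad \frac{AC}{B^2}=\frac14+\frac{\Lambda}{3m^2}.
$$

The change of frame preserves exactness. Negative values of $f'$ are included, since $\phi$ may be complex.

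Cases I and II require $\Lambda=-m^2/3$ and $\Lambda=-m^2/12$. The value $\Lambda=-3m^2/4$ has $C=0$ and is not covered by Theorem 1. It is excluded by Theorem 2 with $n=1$, because $Y$ would be linear and $(\theta Y)^2/Y$ would have a pole.

The Hubble parameter $H_J$ of the Jordan frame obeys

$$
2H_J\ddot H_J-\dot H_J^2+6H_J^2\dot H_J+m^2H_J^2=\tfrac13m^2\Lambda .
$$

Substitution identifies the two solutions in this frame.

**Corollary 1.** *Up to a shift of time, the only exact flat vacuum Friedmann solutions of this theory with non-constant curvature are*

$$
H_J=\frac1{2t}-\frac{m^2t}{6}\quad\Big(\Lambda=-\frac{m^2}{3}\Big),\qquad H_J=-\frac{m^2t}{6}\quad\Big(\Lambda=-\frac{m^2}{12}\Big).
$$

In particular, there are none for $\Lambda\ge0$. This is consistent with [10], where the solutions are infinite series.

All three cases of Theorem 1 have $AC/B^2<1/4$. A real non-negative three-term potential with a minimum at finite $\phi$ has $AC/B^2\ge1/4$. This gives a second consequence.

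**Corollary 2.** *No non-negative three-term potential with a Minkowski or de Sitter minimum has an exact solution with non-constant $\phi$.*

This includes the $\alpha$-attractors $V=A(1-e^{-\mu\phi})^2$ [18] for every $\mu$. It also includes the large-field form of the non-minimal Higgs potential [19].

Finally, the plateau solutions I and II have the form $H\propto(1-cx)^\gamma$, with $\gamma=1$ and $\gamma=3/2$. On the inflationary branch $0<cx<1$, their Hubble-flow parameters $\epsilon_1=-\dot H/H^2$ and $\epsilon_2=\dot\epsilon_1/H\epsilon_1$ satisfy the exact relation

$$
\epsilon_2=2\mu\sqrt{2\epsilon_1}+\frac{2\epsilon_1}{\gamma}.
$$

To first order in these parameters, $r=16\epsilon_1$ and $1-n_S=2\epsilon_1+\epsilon_2$, so that

$$
1-n_S\simeq\mu\sqrt{\frac r2}+\Big(1+\frac1\gamma\Big)\frac r8 .
$$

For $\mu=\sqrt{2/3}$ and $r\approx0.003$, the two solutions differ in $n_S$ by $r/24\approx10^{-4}$. This is well below the Planck uncertainty of about $0.004$ [20].

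## 6. Conclusion

We have classified the exact flat Friedmann solutions for all potentials $A+Be^{-\mu\phi}+Ce^{-2\mu\phi}$ with $ABC\ne0$. EPL inflation is the only continuous family, and there are exactly two isolated solutions. For $R+R^2$ gravity this leaves two values of the cosmological constant, both negative.

The negative vacuum energy of the exact EPL model therefore cannot be removed within this family by another ansatz, by another time variable, or by the special functions of our definition. For polynomial plateau potentials with $\mu<\sqrt{3/2}/n$, the polynomial ansatz for $H^2$ already gives every potential that has an exact solution. Spatial curvature, additional matter, and steeper potentials of higher degree are not covered by these results.
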